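\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}
\newenvironment{proof}[1][Proof]{\noindent\textbf{#1.} }{\ \rule{0.5em}{0.5em}\medskip}
\newcommand{\En}{\mathcal{E}_n}
\newcommand{\Sn}{\mathcal{S}_n}
\newcommand{\Gn}{\mathcal{G}_n}
\newcommand{\Id}{\mathbf{I}}
\newcommand{\tr}{\mathrm{tr}}
\newcommand{\KL}{\mathrm{KL}}
\newcommand{\diag}{\mathrm{diag}}
\begin{document}

\title{Spectral Density Estimation and Gaussian White Noise:\\ Exact Conditions and Explicit Equivalence Maps}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A sample from a stationary Gaussian sequence is known to be asymptotically equivalent to a Gaussian scale regression, and to white noise with drift $\log f$, when the spectral density $f$ is bounded away from zero and has smoothness above $1/2$. We find the exact conditions. If $c_k$ are the Fourier coefficients of $\log f$, the first equivalence holds when $\sum_{m<k\le 2m}kc_k^2\to0$ and the second when $\log m\sum_{m<k\le m^2}kc_k^2\to0$, uniformly over the parameter set. Neither $f$ nor $1/f$ has to be bounded. For classes defined through the $L_2$-modulus of continuity, each condition is also necessary, so the two approximations have different thresholds. The thresholds are determined for H\"older and Nikolskii balls as well. All equivalence maps are explicit and depend only on the sample size. Those for the scale model combine a fixed orthogonal transform with a random cyclic shift of the data in one direction, and with the reversal of a random initial segment in the other.
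\end{abstract}

\noindent{\small\textit{Key words and phrases.} Stationary Gaussian process, Le Cam distance, Whittle approximation, critical smoothness, Muckenhoupt weights, quantile transformation.}

\section{Introduction and main results}

Let $y=(y(1),\ldots,y(n))'$ be a stretch of a real centered stationary Gaussian sequence with autocovariances $\gamma_f(k)=\int_{-\pi}^{\pi}e^{ik\omega}f(\omega)\,d\omega$. The spectral density $f$ is even and $2\pi$-periodic, and it ranges over a set $\Sigma$. Call this experiment $\En$. Divide $[-\pi,\pi]$ into $n$ cells $W_j$ of equal length, with midpoints $\omega_j=\pi(2j-1-n)/n$, and let $J_j$ be the average of $f$ over $W_j$. We compare $\En$ with the Gaussian scale model
\[
\Sn:\quad z_j\sim N(0,J_j)\ \text{ independent},\quad j=1,\ldots,n,
\]
which underlies Whittle's likelihood, and with the white noise model
\[
\Gn:\quad dZ_\omega=\log f(\omega)\,d\omega+2\pi^{1/2}n^{-1/2}dB_\omega,\quad \omega\in[-\pi,\pi].
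\]

Golubev, Nussbaum and Zhou (2010), cited below as GNZ, proved that $\En$ and $\Sn$ are asymptotically equivalent if $f\ge M^{-1}$ and $\sum_k(1+|k|^{2\alpha})\gamma_f^2(k)\le M$ on $\Sigma$ for some $\alpha>1/2$. Their second theorem, proved in Zhou (2004), adds $\Gn$ under a further bound in the Besov space $B^\alpha_{6,6}$. Their proof is indirect, and they leave open the problem of finding simple equivalence maps. We give such maps and replace the hypotheses by conditions that cannot be weakened.

Write $g=\log f$ and $c_k=(2\pi)^{-1}\int g(\omega)\cos k\omega\,d\omega$. A \emph{parameter set} is any set $\Sigma$ of spectral densities, not depending on $n$, with $g\in L_2$ and $\sup_\Sigma\sum_{k\ge1}c_k^2<\infty$. The level $c_0$ is unrestricted. The two conditions are, as $m\to\infty$,
\begin{align}
\sup_{f\in\Sigma}\ \sum_{m<k\le 2m}k\,c_k^2&\to0,\tag{A}\\
\sup_{f\in\Sigma}\ \log m\sum_{m<k\le m^2}k\,c_k^2&\to0.\tag{B}
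\end{align}
Let $\|\cdot\|_p$ refer to $d\omega/2\pi$, and put $\nabla_hv=v(\cdot+h)-v$ and $w_p(v,t)=\sup_{|h|\le t}\|\nabla_hv\|_p$. By Parseval's identity, averaged over $h\in[0,t]$ for the lower bound,
\begin{equation}\label{mod}
w_2(g,t)^2\asymp\sum_{k\ge1}\min(1,k^2t^2)\,c_k^2 .
\end{equation}
Thus (A) says that $w_2(g,t)=o(t^{1/2})$ uniformly on $\Sigma$.

To describe the maps, let $U$ be the orthogonal matrix with entries $U_{tj}=n^{-1/2}(\cos t\omega_j+\sin t\omega_j)$, $1\le t,j\le n$, and define
\[
Sx=(x_2,\ldots,x_n,(-1)^{n+1}x_1)',\qquad R_sx=(x_s,x_{s-1},\ldots,x_1,x_{s+1},\ldots,x_n)'.
\]
The sign $\simeq$ means that the total variation distance of two laws tends to zero uniformly on $\Sigma$, and $\approx$ denotes asymptotic equivalence.

\begin{theorem}\label{T1}
Under \textup{(A)} we have $\En\approx\Sn$. More precisely, if $s$ is uniform on $\{1,\ldots,n\}$ and independent of the data, then
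\[
(2\pi)^{-1/2}U'S^sy\simeq z\qquad\text{and}\qquad(2\pi)^{1/2}R_sUz\simeq y .
\]
\end{theorem}

\begin{theorem}\label{T2}
Under \textup{(B)} we have $\En\approx\Sn\approx\Gn$. The maps between $\Sn$ and $\Gn$, given in Section \ref{sec-maps}, depend only on $n$.
\end{theorem}

A converse needs a sufficiently rich $\Sigma$, since all experiments with a single parameter value are equivalent. Call $\Sigma$ \emph{solid} if there is $\kappa>0$ with the following property: for each $f\in\Sigma$, the set $\Sigma$ contains every $e^v$ with $v$ even, $\|v\|_\infty\le\kappa$ and $w_2(v,t)\le\kappa\,w_2(\log f,t)$ for $0<t\le1$.

\begin{theorem}\label{T3}
Let $\Sigma$ be solid. Then $\En\approx\Sn$ if and only if \textup{(A)} holds. Each of the relations $\En\approx\Gn$ and $\Sn\approx\Gn$ holds if and only if \textup{(B)} does.
\end{theorem}

For Sobolev ellipsoids of autocovariances, the setting of GNZ, this gives the following.

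\begin{corollary}\label{C1}
For $M>1$ and $\beta\ge0$ let $\Sigma$ consist of all $f$ with $M^{-1}\le f\le M$ and $\sum_{k\ge1}k(\log ek)^\beta\gamma_f^2(k)\le M$. Then $\En\approx\Sn$ if and only if $\beta>0$, and $\En\approx\Gn$ if and only if $\beta>1$.
\end{corollary}

The last result treats smoothness measured in $L_p$. The case $p=\infty$ is the H\"older scale.

\begin{theorem}\label{T4}
Let $1<p\le\infty$, $\sigma=\max(1/2,1/p)$, $M>0$ and $\beta\ge0$. Let $\Sigma$ consist of all spectral densities with
\begin{equation}\label{nik}
w_p(\log f,t)\le M\,t^{\sigma}(\log(e/t))^{-\beta},\qquad0<t\le1 .
\end{equation}
\textup{(i)} $\En\approx\Sn$ if and only if $\beta>0$.\\
\textup{(ii)} $\En\approx\Gn$ if and only if $\beta>1/2$ when $p\ne2$, and $\beta>1$ when $p=2$.\\
At each critical value of $\beta$, the equivalence does hold if $M$ is replaced by a bounded function that tends to zero with $t$.
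\end{theorem}

Some comments on these results and on earlier work follow.

\textbf{1.} \textit{The hypotheses of GNZ.} On their Sobolev class, $w_2(g,t)\le Mw_2(f,t)\le Ct^{\min(\alpha,1)}$, so (B) holds. Theorems \ref{T1} and \ref{T2} therefore contain both of their theorems, without the Besov condition. Condition (B) also admits $c_k=\pm(k\log k\log\log k)^{-1}$ for large $k$, where $f$ or $1/f$ is unbounded. Condition (A) admits $\sum kc_k^2=\infty$, for instance $c_k=k^{-1}(\log ek)^{-1/2}$.

\textbf{2.} \textit{Two thresholds.} For $0<\beta\le1$ the class in Corollary \ref{C1} is compact in the Sobolev space of order $1/2$. The scale model is then valid and the white noise model is not. The obstruction consists of narrow dips of $f$ at unknown frequencies, too small to be located. They make the moderate deviations of $\chi^2$ variables visible.

\textbf{3.} \textit{The periodogram.} Choudhuri, Ghosal and Roy (2004) showed that the Whittle measure is contiguous to the true law, and GNZ observed that the two are not close in total variation. The periodogram at the $\omega_j$ is invariant under $S$. Hence under (A) its ordinates at all $\omega_j\in(0,\pi)$ are jointly close in total variation to independent exponentials with means $J_j$.

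\textbf{4.} \textit{Related work and methods.} Grama and Nussbaum (1998) obtained $\Sn\approx\Gn$ for H\"older smoothness above $1/2$. Butucea, Meister and Rohde (2024) and Nussbaum and Szko{\l}a (2025) treat locally stationary and quantum time series. For density estimation, Brown and Zhang (1998) showed nonequivalence at H\"older index $1/2$. Brown, Carter, Low and Zhang (2004) gave explicit maps for sets compact in both $B^{1/2}_{2,2}$ and $B^{1/2}_{4,4}$, and Ray and Schmidt-Hieber (2018) found sharp rates above $1/2$. We know of no earlier necessary and sufficient condition at the critical smoothness in the spectral problem.

Section \ref{sec-wn} follows Brown et al.\ (2004) in using Haar coefficients and quantile transforms. The new element there is a truncated recursion, which removes the need for a higher Besov norm. The regrouping of gamma variables is from GNZ. Lemma \ref{L-dense} runs the Bayes risk comparison of Brown and Zhang on $\log n$ scales at once. Section \ref{sec-mix} uses the truncated second moment method, familiar from Ingster and Suslina (2003), and the Cauchy integral device of Coifman, Rochberg and Weiss (1976).

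\paragraph{Relations between experiments.} For $\mathcal P=(P_f)$ and $\mathcal Q=(Q_f)$, the deficiency is $\delta(\mathcal P,\mathcal Q)=\inf_{\mathsf K}\sup_f\|\mathsf KP_f-Q_f\|_{TV}$, the infimum being over Markov kernels. We write $\mathcal P_n\approx\mathcal Q_n$ if both deficiencies tend to zero. Bayes risks for losses in $[0,1]$ then differ by $o(1)$, and equivalence passes to subsets of $\Sigma$.

\paragraph{Notation.} Constants $C,c>0$, null sequences $\epsilon_n$ and terms $o(\cdot)$ are uniform on $\Sigma$ and may change from line to line. For a matrix, $|A|$, $\|A\|$ and $\|A\|_{\tr}$ are the operator, Euclidean and trace norms. We use the seminorm $[v]=\sup_{h\neq0}|h|^{-1/2}\|\nabla_hv\|_2$. A vector $(v_j)$ is identified with the step function equal to $v_j$ on $W_j$, and $\bar v$ is the vector of cell averages of a function $v$. Fej\'er's kernel is $F_N(h)=\sum_{|k|<N}(1-|k|/N)e^{ikh}$. It satisfies $0\le F_N(h)\le CN(1+N|h|)^{-2}$ for $|h|\le\pi$.

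\section{The periodic Gaussian experiment}\label{sec-per}

In this section and the next we assume (A). We first replace $f$ by a polynomial of degree $o(n)$, so that the Toeplitz matrix and its periodic version differ only in two corners.

\begin{lemma}\label{L-fejer}
There is $N=N_n=o(n)$ such that $\tilde f=(2\pi)^{-1}F_N*f$ and $G_j=\log\tilde f(\omega_j)$ satisfy
\[
n\|f/\tilde f-1\|_2^2+\sum_j(J_je^{-G_j}-1)^2+\sum_j(G_j-\bar g_j)^2\to0 .
\]
\end{lemma}

\begin{proof}
Put $b(x)=\int_{-\pi}^\pi N(1+N|h|)^{-2}(e^{|\nabla_hg(x)|}-1)\,dh$. Lemma \ref{L-exp} and Minkowski's inequality give $\|b\|_2=o(N^{-1/2})$. Hence $n\|b\|_2^2\to0$ if $N/n\to0$ slowly enough. Let $|x-\omega|\le2\pi/n$. The ratio $\tilde f(\omega)/f(x)$ is an average of $e^{\nabla_hg(x)}$ with weights at most $CN(1+N|h|)^{-2}$. Since $\max(u,1/u)$ is convex,
\[
e^{|\log\tilde f(\omega)-g(x)|}-1\le Cb(x).
\]
Taking $\omega=x$ bounds the first term. Taking $\omega=\omega_j$ and averaging over $x\in W_j$ bounds the $j$th summands by $C\bar b_j^2$.
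\end{proof}

Let $T=\Gamma_n(\tilde f)/2\pi$, where $\Gamma_n(f)$ is the covariance matrix of $y$. With the unitary matrix $F_{tj}=n^{-1/2}e^{it\omega_j}$, put
\[
\tilde T=F\,\diag(e^{G_j})F^*=U\,\diag(e^{G_j})U' .
\]
The two expressions agree because $G_j=G_{n+1-j}$. Extend vectors by $x_{t+n}=(-1)^{n+1}x_t$. Then $\tilde T$ acts as convolution with the Fourier coefficients of $\tilde f$. It therefore commutes with $S$ and with the reflections $(V_sx)_t=x_{s+1-t}$, which are symmetric orthogonal matrices. Writing $\Pi_A$ for the projection on the coordinates in $A$, we have for large $n$
\begin{equation}\label{corner}
\tilde T=T+H+H',\qquad H=\Pi_{[1,r]}\tilde T\,\Pi_{(n-r,n]}\quad\text{for any }N\le r\le n/3 .
\end{equation}

We use the standard bound
\begin{equation}\label{gaussKL}
\KL(N(0,A_1),N(0,A))\le C\|A^{-1/2}A_1A^{-1/2}-\Id\|^2,
\end{equation}
valid when $A_1\ge cA$, together with Pinsker's inequality.

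\begin{lemma}\label{L-band}
We have $\tilde T\le2T$, $\ (2\pi)^{-1/2}y\simeq N(0,T)$ and $Uz\simeq N(0,\tilde T)$.
\end{lemma}

\begin{proof}
By the Fej\'er--Riesz theorem, $\tilde f=|\varphi|^2$ for a polynomial $\varphi$ in $e^{i\omega}$ of degree less than $N$. For $x(\omega)=\sum_{t=1}^nx_te^{it\omega}$, the product $\varphi x$ has at most $2n$ consecutive coefficients. Thus
\[
x'\tilde Tx=n^{-1}\sum_j|\varphi x|^2(\omega_j)\le2\|\varphi x\|_2^2=2x'Tx,\qquad\|\varphi x\|_\infty^2\le2n\|\varphi x\|_2^2 .
\]
Let $\pi_1,\ldots,\pi_n$ be an orthonormal basis of these polynomials $x$ in $L_2(\tilde f\,d\omega/2\pi)$. The second bound says that $\tilde f\sum_a|\pi_a|^2\le2n$. Bessel's inequality gives
\[
\|T^{-1/2}(\Gamma_n(f)/2\pi)T^{-1/2}-\Id\|^2=\sum_{a,b}|\langle(f/\tilde f-1)\pi_a,\pi_b\rangle|^2\le2n\|f/\tilde f-1\|_2^2 .
\]
Both approximations now follow from Lemma \ref{L-fejer} and (\ref{gaussKL}).
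\end{proof}

Theorem \ref{T1} is thereby reduced to
\begin{equation}\label{goal}
\frac1n\sum_sN(0,S^sTS^{-s})\simeq N(0,\tilde T),\qquad\frac1n\sum_sN(0,R_s\tilde TR_s)\simeq N(0,T).
\end{equation}
No single component of these mixtures need be close to its target. We shall see, however, that the discrepancy of the $s$th component is attached to a point that moves with $s$, and that it averages out.

\section{Random shifts and reversals}\label{sec-mix}

\subsection{Localized matrices}

Place the indices on the circle $\mathbb R/n\mathbb Z$, and call the point $s+1/2$ the \emph{cut} $s$. For a set $Z$ of boundedly many cuts, let $d(t,Z)\ge1/2$ be the distance from $t$ to $Z$, and let $\Pi^Z$ project on $\{t:d(t,Z)>\log n\}$. Let $e_t$ be the unit vectors. A matrix $Y$, depending on $n$, $f$ and $Z$, is \emph{localized at $Z$} if
\begin{align*}
|Y|&\le C,&\|Ye_t\|&\le C\,d(t,Z)^{-1/2}\quad\text{for all }t,\\
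|Y\Pi^Z|&\le\epsilon_n,&\|Ye_t\|&\le\epsilon_n\,d(t,Z)^{-1/2}\quad\text{if }d(t,Z)>\log n .
\end{align*}
This property survives multiplication by a bounded matrix on the left and by a coordinate projection on the right. A sum is localized at the union of the sets of cuts. Right multiplication by $S^{-s}$ or $V_s$ rotates or reflects $Z$. Summing over columns gives
\begin{equation}\label{hs}
\|Y\|^2\le C\log\log n+C\epsilon_n^2\log n=o(\log n).
\end{equation}

\begin{lemma}\label{L-prod}
If $Y_1,Y_2$ are localized at sets $Z_1,Z_2$ at distance at least $r>2\log n$, then $|Y_1Y_2'|\le\epsilon_n$ and $\|Y_1Y_2'\|_{\tr}\le\epsilon_n\log(en/r)$.
\end{lemma}

\begin{proof}
Every $t$ is at distance at least $r/2$ from one of the two sets. So $Y_1Y_2'=Y_1\Pi^{Z_1}Y_2'+Y_1(\Id-\Pi^{Z_1})\Pi^{Z_2}Y_2'$, which gives the first bound. Also
\[
\|Y_1Y_2'\|_{\tr}\le\sum_t\|Y_1e_t\|\,\|Y_2e_t\|\le\epsilon_n\sum_{u=1}^n(u\max(u,r))^{-1/2}\le C\epsilon_n\log(en/r).
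\]
\end{proof}

\subsection{The corner term}

For a vector $v$ put $D_v=F\diag(e^{v_j/2})F^*$, and let $D=D_G=\tilde T^{1/2}$.

\begin{lemma}\label{L-arc}
Let $\Pi$ project on an arc whose ends are the cuts $Z$. Then $D^{-1}\Pi D-\Pi$ and $D\Pi D^{-1}-\Pi$ are localized at $Z$.
\end{lemma}

\begin{proof}
Put $X(v)=D_v^{-1}\Pi D_v-\Pi$. We treat $X(G)$; the argument for $X(-G)$ is identical. Shifts $h$ are multiples of $2\pi/n$ in $(-\pi,\pi]$.

For a step function, $\|\nabla_hv\|_2^2$ is linear in $h$ between such multiples. Hence $[\bar v]\le[v]$ for any function $v$, and $[v]^2\le\sum v_j^2$ for step functions. Fix a small $\eta>0$, split $g=g^0+g^1$ as in Lemma \ref{L-exp}, and put $G^0=\overline{g^0}$ and $G^1=G-G^0$. By Lemma \ref{L-fejer} we can arrange that $[G^1]\le\eta$ for large $n$. Lemma \ref{L-exp} then gives
\begin{equation}\label{Gmod}
\|e^{|\nabla_hG|}-1\|_2\le C\eta|h|^{1/2}+C_\eta|h|^{3/4},\qquad\|e^{|\nabla_hG^0|}-1\|_2\le C_\eta|h|^{3/4}.
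\end{equation}

\textit{Operator norms.} Let $\mathcal A(v)=\sup_I|I|^{-2}\sum_{i,j\in I}e^{v_i-v_j}$, where $I$ runs over arcs of indices. Suppose $\|e^{|\nabla_hv|}-1\|_2\le C|h|^{1/2}$. As $e^{2|u|}\le2+2(e^{|u|}-1)^2$, we get
\[
\mathcal A(2v)\le2+C\sup_I|I|^{-2}\sum_{|l|<|I|}|l|\le C .
\]
This applies to $v=G$, by (\ref{Gmod}) for one fixed value of $\eta$. It also applies to $v=xG^1$ for real $|x|\le c_*/\eta$, by Lemma \ref{L-exp}. The Cauchy--Schwarz inequality yields $\mathcal A(G-xG^1)\le C$, with $C$ independent of $\eta$.

The matrix function $\zeta\mapsto X(G-\zeta G^1)$ is entire, and the imaginary part of $\zeta$ only conjugates $D_v^{-1}\Pi D_v$ by a unitary matrix. By Lemma \ref{L-A2}, the function is bounded by $C$ on $|\zeta|\le c_*/\eta$. Schwarz's lemma gives
\begin{equation}\label{crw}
|X(G)|\le C,\qquad|X(G)-X(G^0)|\le C\eta .
\end{equation}

\textit{Columns.} Let $v$ be $G$ or $G^0$. Fix $t$, and put $d=d(t,Z)$ and $q=d+1/2$. Let $M_h$ be diagonal with entries $e^{ih(t'-t)}$, $t'=1,\ldots,n$, and set $\chi=\sum_h\pi_hM_h$ with $\pi_h=F_q(h)/n$. The weights $\pi_h\geq0$ sum to one. The matrix $\chi$ is supported on the indices at distance less than $q$ from $t$, where $\Pi$ is constant. So $(\Pi-\Pi_{tt}\Id)\chi=0$, and
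\[
X(v)e_t=D_v^{-1}(\Pi-\Pi_{tt}\Id)D_v\,\big(e_t-D_v^{-1}\chi D_ve_t\big).
\]
Since $M_h$ shifts frequencies by $h$, we have $\|e_t-D_v^{-1}M_hD_ve_t\|=\|e^{\nabla_{-h}v/2}-1\|_2$. Moreover $\sum_h\pi_h|h|^\theta\le Cq^{-\theta}$ for $\theta=1/2$ and $\theta=3/4$. By (\ref{Gmod}) and the bounds on operator norms,
\[
\|X(G)e_t\|\le C\eta d^{-1/2}+C_\eta d^{-3/4},\qquad\|X(G^0)e_t\|\le C_\eta d^{-3/4}.
\]
The second bound implies $\|X(G^0)\Pi^Z\|\le C_\eta(\log n)^{-1/4}$. Together with (\ref{crw}), this proves the lemma, because $\eta$ is arbitrary.
\end{proof}

\begin{lemma}\label{L-K}
The matrices $K=D^{-1}HD^{-1}$ and $K'$ are localized at the cut $0$.
\end{lemma}

\begin{proof}
Let $\Pi_+,\Pi_-$ be the two projections in (\ref{corner}), and put $X_+=D^{-1}\Pi_+D-\Pi_+$ and $X_-=D\Pi_-D^{-1}-\Pi_-$. Then
\[
K=(\Pi_++X_+)(\Pi_-+X_-)=X_+\Pi_-+(\Pi_++X_+)X_- .
\]
By Lemma \ref{L-arc}, $K$ is localized at $\{0,r,n-r\}$. This holds both for $r=\lfloor n/4\rfloor$ and for $r=\lfloor n/3\rfloor$. Each $t$ is at distance at least $\min(d(t,\{0\}),n/30)$ from one of these two sets, so $K$ is localized at $0$. For $K'$, exchange $\Pi_+$ and $\Pi_-$.
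\end{proof}

\subsection{Gaussian mixtures}

Let $r(s,s')$ be the smallest of the three cyclic distances between $0$, $s$ and $s'$.

\begin{lemma}\label{L-mix}
Let $s$ range over $N\le s\le n-N$. Suppose that the symmetric matrices $A$ and $A+E_s$ have eigenvalues in $[c,C]$, and that $\|E_s\|^2=o(\log n)$. Suppose also that $M=A^{-1}E_sA^{-1}E_{s'}$ satisfies
\[
|M^2|\le\epsilon_n,\qquad|\tr M|+\|M^2\|_{\tr}\le\epsilon_n\log(en/r)
\]
whenever $r=r(s,s')>2\log n$. Then the uniform mixture of the laws $N(0,A+E_s)$ is $\simeq N(0,A)$.
\end{lemma}

\begin{proof}
Let $L_s$ be the density of $Q_s=N(0,A+E_s)$ with respect to $P=N(0,A)$, and put $L_s^*=L_s1\{L_s\le\sqrt n\}$. By Markov's inequality and (\ref{gaussKL}),
\[
1-E_PL_s^*=Q_s(L_s>\sqrt n)\le2(\KL(Q_s,P)+1)/\log n\to0 .
\]
It is therefore enough to show that the average of $E_PL_s^*L_{s'}^*$ is at most $1+o(1)$. Pairs with $r\le2\log n$ form a fraction $O(n^{-1}\log n)$, and each contributes at most $\sqrt n$.

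For the other pairs, let $O=A^{-1/2}E_sA^{-1/2}$ and $O_1=A^{-1/2}E_{s'}A^{-1/2}$. For $0\le u\le1$,
\[
(\Id+uO)^{-1}+(\Id+uO_1)^{-1}-\Id=(\Id+uO)^{-1}(\Id-u^2OO_1)(\Id+uO_1)^{-1}.
\]
The product $OO_1$ is similar to $M$, whose spectral radius is less than one. The symmetric matrix on the left is thus never singular, and by continuity it is positive definite. Gaussian integration gives
\[
E_PL_sL_{s'}=\det(\Id-M)^{-1/2}=\exp\Big(\sum_{k\ge1}\frac{\tr M^k}{2k}\Big)\le(en/r)^{C\epsilon_n},
\]
where we used $|\tr M^k|\le\|M^2\|_{\tr}|M^{k-2}|$ and $\sum_k|M^k|\le C$. The average of $(en/r)^{1/2}$ over these pairs is bounded. By Jensen's inequality, the average of the right side tends to one.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T1}]
In (\ref{goal}) we may discard the $o(n)$ values of $s$ outside $[N,n-N]$, and we may apply $D^{-1}$ to all vectors.

\textit{Shifts.} Take $A=\Id$ and $E_s=-S^s(K+K')S^{-s}$, so that $A+E_s=D^{-1}S^sTS^{-s}D^{-1}$. Its eigenvalues lie in $[1/2,C]$ by Lemmas \ref{L-band} and \ref{L-K}. The symmetric matrix $E_s$ is localized at $-s$. Lemma \ref{L-prod} and (\ref{hs}) supply the remaining hypotheses of Lemma \ref{L-mix}.

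\textit{Reversals.} Take $A=D^{-1}TD^{-1}=\Id-K-K'$ and $A+E_s=D^{-1}R_s\tilde TR_sD^{-1}$. Put $\Pi_1=\Pi_{[1,s]}$ and $\Pi_2=\Id-\Pi_1$. Both commute with $V_s$, and $R_s=V_s\Pi_1+\Pi_2$. Since $T$ has bandwidth less than $N$,
\[
\Pi_1T\Pi_2=\Pi_{(s-N,s]}\tilde T\,\Pi_{(s,s+N]}=V_sHV_s,\qquad\Pi_1\tilde T\Pi_2=H+V_sHV_s .
\]
The diagonal blocks of $R_s\tilde TR_s$ and $T$ agree, and the upper off-diagonal block of their difference is $V_sH+HV_s-V_sHV_s$. Hence
\[
E_s=Y_s+Y_s',\qquad Y_s=(K+K')V_s-V_sKV_s .
\]
The reflection $V_s$ exchanges the cuts $0$ and $s$. So $Y_s$ is localized at $s$, and $E_s$ at $\{0,s\}$. In particular $A+E_s$ is bounded. It has the form $OO'$ with $O=D^{-1}R_sD$ and $O^2=\Id$, so its inverse $O'O$ is bounded too.

Next, $A^{-1}-\Id=A^{-1}(K+K')$ is localized at $0$. Therefore $E_{s'}A^{-1}=E_{s'}+E_{s'}(A^{-1}-\Id)$ is localized at $\{0,s'\}$, and Lemma \ref{L-prod} applies to $\Theta=Y_sA^{-1}E_{s'}$. Write $M=A^{-1}\Theta+M_0$ with $M_0=A^{-1}Y_s'A^{-1}E_{s'}$. Then
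\[
\tr M_0=\tr(\Theta'A^{-1}),\qquad M_0^2=A^{-1}Y_s'A^{-1}\Theta'A^{-1}E_{s'} .
\]
Thus every term of $\tr M$ and of $M^2$ contains a factor $\Theta$ or $\Theta'$, the other factors being bounded. Lemma \ref{L-mix} applies, and (\ref{goal}) follows.
\end{proof}

\section{The white noise approximation}\label{sec-wn}

Throughout this section we assume
\begin{equation}\label{weak}
\sup_\Sigma w_2(g,t)^2=o(t/\log(1/t)),
\end{equation}
which implies (A).

\subsection{The maps}\label{sec-maps}

Let $I$ denote a dyadic subinterval of $[-\pi,\pi]$ of level $l$, that is, of length $2\pi2^{-l}$. Let $I',I''$ be its halves and $\theta_I$ the average of $g$ over $I$. Put
\[
\delta_I=\tfrac12(\theta_{I'}-\theta_{I''}),\qquad a_I=a_l=n2^{-l-1},\qquad\lambda=6\log n,\qquad\tau_I^2=\tau_l^2=\lambda/a_l .
\]
Let $l_0$ be the smallest level with $4^{l_0}\ge n/\lambda$, and $l_1$ the largest with $a_{l_1}\ge C_0\lambda$. The absolute constant $C_0\ge4$ is chosen below. Intervals of level $l_0$ are called \emph{roots}. Unless stated otherwise, sums over $I$ extend over the levels $l_0\le l<l_1$.

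Let $g_*$ equal $\theta_I$ on each $I$ of level $l_1$. By (\ref{weak}),
\begin{equation}\label{bin}
n\|g-g_*\|_2^2+n\|\bar g-g_*\|_2^2\le Cn\,w_2(g,2\pi2^{-l_1})^2\to0 .
\end{equation}
So we may replace $g$ by $g_*$ in $\Gn$. The increments of $Z$ over the intervals of level $l_1$ are then sufficient, and the path is restored by adding Brownian bridges. Passing to Haar coefficients, $\Gn$ becomes the observation of independent variables
\begin{equation}\label{target}
N(\theta_I,1/a_I)\ \text{ for roots }I,\qquad N(\delta_I,1/a_I)\ \text{ for levels }l_0\le l<l_1 .
\end{equation}

\textit{Regrouping.} In $\Sn$ we may replace $J_j$ by $e^{\bar g_j}$, by Lemma \ref{L-fejer}. Then $z_j^2/2$ is a gamma variable with shape $1/2$ and scale $e^{\bar g_j}$. Split it among the sets $W_j\cap I$, for $I$ of level $l_1$, by an independent Dirichlet vector with parameters $n|W_j\cap I|/4\pi$. The pieces are independent gamma variables with these shapes.

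Two gamma laws with shape $a$ and scales $e^\theta,e^{\theta'}$ have Hellinger affinity $\cosh((\theta-\theta')/2)^{-a}\ge e^{-a(\theta-\theta')^2/8}$. By (\ref{bin}), we may therefore change the scale of each piece to $e^{\theta_I}$. Let $a_Ie^{u_I}$ be the sum of the pieces in $I$. This gives independent variables
\begin{equation}\label{loggamma}
u_I=\theta_I+V_I,\qquad a_Ie^{V_I}\sim\mathrm{Gamma}(a_I,1),\qquad I\text{ of level }l_1 .
\end{equation}
In the reverse direction, split each $a_Ie^{u_I}$ by a Dirichlet vector, add the pieces within each $W_j$ to get $z_j^2/2$, and attach random signs.

\textit{The recursion.} Fix an even $C^2$ function $\chi$ that equals $1$ on $[-1,1]$ and $0$ outside $[-2,2]$, and put $\phi_I(x)=\chi(x/\tau_I)\log\cosh x$. Define $P_I$ by
\[
P_I(0)=P_I'(0)=0,\qquad P_I''(x)=\cosh^{-2}(|x|\wedge\tau_I)\in[1-\tau_I^2,1].
\]
Let $q_I$ be the probability density proportional to $e^{-a_IP_I}$, and $\psi_I$ the increasing map that carries $q_I$ to $N(0,1/a_I)$. For $l=l_1-1,\ldots,l_0$, set
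\begin{equation}\label{rec}
x_I=\tfrac12(u_{I'}-u_{I''}),\qquad u_I=\tfrac12(u_{I'}+u_{I''})+\phi_I(x_I).
\end{equation}
The output consists of the $u_I$ at the roots and all the $\psi_I(x_I)$. Each step is invertible, so the whole map is a bijection. It remains to show that the law of the output is $\simeq$ (\ref{target}).

\subsection{The error bound}

For an array $\mu=(\mu_I)$ put
\[
\mathcal Q(\mu)=\frac n2\Big\|\sum_I(\mu_I^2\wedge\tau_I^2)1_I\Big\|_2^2 .
\]
Expanding the square, and using $\sum_{\tilde I\supseteq I}\tau_{\tilde I}^2\le2\tau_I^2$, we get
\begin{equation}\label{Qbound}
\mathcal Q(\mu)\le4\lambda\sum_I\mu_I^2 .
\end{equation}
Jensen's inequality gives, for $1\le p<\infty$,
\begin{equation}\label{haar}
\sum_{I\text{ of level }l}|\delta_I|^p\le2^l\,w_p(g,\pi2^{-l})^p .
\end{equation}

\begin{proposition}\label{P-wn}
If \textup{(\ref{weak})} holds and $\sup_\Sigma\mathcal Q(\delta)\to0$, then the maps above establish $\Sn\approx\Gn$.
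\end{proposition}

\begin{proof}
\textit{Representation of the output.} Extend the $V_I$ of (\ref{loggamma}) to coarser levels by $e^{V_I}=(e^{V_{I'}}+e^{V_{I''}})/2$, and put $\xi_I=(V_{I'}-V_{I''})/2$. Then $V_I=(V_{I'}+V_{I''})/2+\log\cosh\xi_I$. The ratio of two independent gamma variables with equal scales is independent of their sum. Hence the $\xi_I$ and the $V_I$ at the roots are all independent. Also $a_Ie^{V_I}\sim\mathrm{Gamma}(a_I,1)$, and $\xi_I$ has density proportional to $(\cosh x)^{-a_I}$.

Write $u_I=\theta_I+V_I+b_I$, so that $b_I=0$ at level $l_1$. The recursion (\ref{rec}) becomes
\begin{gather*}
x_I=\mu_I+\xi_I,\qquad\mu_I=\delta_I+d_I,\qquad d_I=\tfrac12(b_{I'}-b_{I''}),\\
b_I=\tfrac12(b_{I'}+b_{I''})+r_I,\qquad r_I=\phi_I(\mu_I+\xi_I)-\log\cosh\xi_I .
\end{gather*}
For $|x|\ge\tau_I$ we have $P_I(x)\ge\log\cosh x\ge\tau_I|x|/3$, and both functions are at most $x^2/2$ everywhere. So the law of $\xi_I$ and $q_I$ both give mass $O(e^{-\lambda/3})=O(n^{-2})$ to $\{|x|>\tau_I\}$, and they are proportional on the complement. There are fewer than $n$ intervals. At a cost $O(1/n)$ in total variation, we may thus assume that
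\[
\xi_I\sim q_I,\qquad r_I=\phi_I(\mu_I+\xi_I)-\phi_I(\xi_I).
\]
Order the intervals from fine to coarse. Then $\mu_I$ is a function of the earlier $\xi$'s, or equivalently of the earlier outputs.

\textit{Relative entropy.} We use the Gaussian logarithmic Sobolev inequality (Gross, 1975): if $\nu$ has density $e^\ell$ with respect to $N(\theta,1/a)$, then $\KL(\nu,N(\theta,1/a))\le(2a)^{-1}\int(\ell')^2d\nu$. Drop the index $I$ for a moment, and condition on the earlier outputs. At the point $\psi(x)$, the logarithm of the density of $\psi(\mu+\xi)$ with respect to $N(\delta,1/a)$ is
\[
aP(x)-aP(x-\mu)-a\delta\psi(x)+a\delta^2/2 .
\]
Both $P''$ and $\psi'$ take values in $[1-\tau^2,1]$, the latter by Lemma \ref{L-quant}. So the derivative of this expression is at most $a(|d|+\tau^2|\delta|)$ in absolute value. The conditional relative entropy is thus at most $Ca(d^2+\tau^4\delta^2)$.

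At a root, the density of $V$ is proportional to $\exp(av-ae^v)$. The conditional relative entropy of $\theta+V+b$ with respect to $N(\theta,1/a)$ is therefore at most
\[
aE(e^V-1-V)^2+ab^2\le C/a+ab^2 .
\]
Here we used $0\le x-1-\log x\le(x-1)^2/x$ and the moments of the gamma law. By the chain rule, the relative entropy of the output with respect to (\ref{target}) is at most
\begin{equation}\label{KLtot}
C\Big(4^{l_0}/n+\sum_Ia_I\tau_I^4\delta_I^2+\mathcal B\Big),\qquad\mathcal B=E\Big(\sum_{\rm roots}a_Ib_I^2+\sum_Ia_Id_I^2\Big).
\end{equation}
By (\ref{weak}) and (\ref{haar}), the sum of $\delta_I^2$ over any one level is $o(1/\lambda)$. Since $a_l\tau_l^4=\lambda\tau_l^2$ and $\sum_l\tau_l^2\le1$, the first two terms tend to zero. Also $\sum_I\delta_I^2\to0$, as there are $O(\lambda)$ levels.

\textit{The accumulated bias.} The $b_I$ at the roots and the $d_I$ are the averages and Haar half-differences of the function $R=\sum_Ir_I1_I$. By Parseval's identity, $\mathcal B=\frac n2E\|R\|_2^2$. This is finite, because the $r_I$ are bounded.

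The function $\phi_I$ is even, with $|\phi_I|\le C\tau_I^2$ and $|\phi_I''|\le C$. The density $q_I$ is even, with variance at most $C/a_I$. Let $E_I$ denote expectation given the earlier variables, and put $m_I=\mu_I^2\wedge\tau_I^2$. Taylor's formula for $|\mu_I|\le\tau_I$, and the bound on $\phi_I$ otherwise, give
\[
|E_Ir_I|\le Cm_I,\qquad a_IE_Ir_I^2\le C(\mu_I^2+a_Im_I^2).
\]
The variables $r_I-E_Ir_I$ are orthogonal, and $\sum a_Im_I^2\le\mathcal Q(\mu)$. Splitting $R$ accordingly, we obtain $\mathcal B\le CE\big(\sum\mu_I^2+\mathcal Q(\mu)\big)$. Now $\mathcal Q(\mu)\le8\mathcal Q(\delta)+8\mathcal Q(d)$ and $\lambda E\sum d_I^2\le\mathcal B/C_0$. With (\ref{Qbound}), this yields
\[
\mathcal B\le C\Big(\sum_I\delta_I^2+\mathcal Q(\delta)\Big)+C\mathcal B/C_0 ,
\]
where $C$ is absolute. Choose $C_0\ge2C$. Then $\mathcal B\to0$, and (\ref{KLtot}) tends to zero.
\end{proof}

\subsection{Sufficient conditions}

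Put $\rho_l^2=\sum_{2^l\le k<2^{l+1}}c_k^2$.

\medskip
\begin{proof}[Proof of Theorem \ref{T2}]
Condition (B) gives $2^l\rho_l^2=o(1/l)$, and hence (\ref{weak}) by (\ref{mod}). By (\ref{Qbound}), (\ref{haar}) and (\ref{mod}),
\[
\mathcal Q(\delta)\le C\lambda\sum_{k\ge1}\min(2^{-l_0}k^2,\,k,\,n)\,c_k^2 .
\]
The terms with $k\le n^{1/8}$ contribute $O(\lambda^{3/2}n^{-1/4})$. Those with $n^{1/8}<k\le n$ contribute $o(1)$, by three applications of (B). Those with $k>n$ contribute $o(1)$ by (\ref{weak}). Proposition \ref{P-wn} and Theorem \ref{T1} complete the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T4}, sufficiency]
It is enough to prove the last assertion of the theorem. The Hausdorff--Young and H\"older inequalities, applied to $\nabla_hg$ with $h=2^{-l}$, give $\rho_l\le C2^{l(\sigma-1/2)}w_p(g,2^{-l})$. Therefore $2^l\rho_l^2=o(l^{-2\beta})$. This gives (A) for $\beta=0$, (\ref{weak}) for $\beta=1/2$, and (B) for $\beta=1$.

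It remains to bound $\mathcal Q(\delta)$ when $\beta=1/2$ and $p\ne2$. We may assume $p\le4$. By (\ref{haar}), the sum of $|\delta_I|^p$ over a level $l\ge l_0$ is at most $\eta^p2^{l(1-p\sigma)}$, where $\eta=\eta_n$ satisfies $\lambda\eta^2\to0$. Let $\mathcal Q_l$ be the sum of $a_l(\delta_I^2\wedge\tau_l^2)^2$ over level $l$, so that $\mathcal Q(\delta)^{1/2}\le\sum_l\mathcal Q_l^{1/2}$. We use $(\delta_I^2\wedge\tau_l^2)^2\le\tau_l^{4-p}|\delta_I|^p$. For $p>2$,
\[
\mathcal Q_l\le\lambda\eta^p(\tau_l^22^l)^{1-p/2}\le\lambda\eta^p\,4^{-(l-l_0)(p/2-1)}.
\]
For $p<2$, the sum of $\delta_I^4$ over a level is also at most $\eta^4$, so
\[
\mathcal Q_l\le\lambda\eta^2\min\{(\eta/\tau_l)^2,(\tau_l/\eta)^{2-p}\}.
\]
In both cases geometric summation gives $\mathcal Q(\delta)\le C\lambda\eta^2\to0$.
\end{proof}

\section{Necessity of the conditions}

We give three constructions. The first separates $\En$ from $\Sn$, and the other two separate $\Sn$ from $\Gn$.

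\subsection{High lags}

\begin{lemma}\label{L-lag}
Let $\mathcal K$ be a nonempty set of integers in $[9n/8,11n/8]$, let $0<\varkappa\le1/2$, and put $h=\varkappa(n|\mathcal K|)^{-1/2}\sum_{k\in\mathcal K}\cos k\omega$. If $\Sigma$ contains $1$ and $1+h$, then $\delta(\En,\Sn)\ge c(\varkappa)>0$.
\end{lemma}

\begin{proof}
The two spectral densities give the same law in $\En$. The average of $\cos k\omega$ over $W_j$ is $\cos(k\omega_j)\sin(\pi k/n)/(\pi k/n)$. The vectors $(\cos k\omega_j)_j$, $k\in\mathcal K$, are orthogonal with squared norm $n/2$. So $\sum_j(J_j-1)^2\ge c\varkappa^2$, and the two laws in $\Sn$ are separated in Hellinger distance.
\end{proof}

\subsection{Sparse perturbations}

In this subsection and the next, $n$ runs through a sequence of powers of $2$, and $N_l=n2^{-l}$. For a dyadic $I\subset[0,\pi]$, let $\Lambda_I$ be the tent function of height one on $I$, extended evenly. Then $n\|\Lambda_I\|_q^q=2N_l/(q+1)$. The index $0$ refers to $f=1$.

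Put $\mu^2=(\log n)/20$ and $\delta_l^2=3\mu^2/N_l$. For each $l$ in some set of levels, take $d_l\ge1$ groups, each consisting of $k_l=\lceil d_ln^{1/10}\rceil$ dyadic intervals of level $l$ in $[0,\pi]$. All these intervals are to be disjoint. Draw one interval uniformly from each group, independently, and let $v=-\sum\delta_l\Lambda_I$, the sum being over the drawn intervals. Put $s^2=\sum_ld_l\delta_l^2$.

\begin{lemma}\label{L-sparse}
Suppose that $\max\delta_l\to0$, $\sum_ld_l^{-1/2}\le C$ and $\mu s\ge c$. If $\Sigma$ contains all the functions $e^v$, then $\liminf\delta(\Sn,\Gn)>0$.
\end{lemma}

\begin{proof}
In either experiment, let $L_I$ be the likelihood ratio of $\exp(-\delta_l\Lambda_I)$ to $1$. Let $L_l$ be the product of the $L_I$ over the drawn intervals of level $l$, and $\bar L_l$ its prior mean. The supports are disjoint unions of cells, so $L_l/\bar L_l$ is the posterior density of the draw at level $l$ with respect to its prior. Define
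\[
\mathcal T=\sum_l\pi_l\log(L_l/\bar L_l),\qquad\pi_l=\frac{\delta_l}{\mu s},\qquad m=\frac{\mu^2}2\sum_ld_l\pi_l .
\]
Note that $\sum\pi_l\le\mu^{-1}\sum d_l^{-1/2}\to0$ and $\sum d_l\pi_l^2\mu^2=1$.

In $\Gn$, the variable $\log L_I$ of a drawn interval is $N(\mu^2/2,\mu^2)$, and $E_0L_I^2=e^{\mu^2}$. In $\Sn$, with standard normal $\xi_j$ and sums over the cells supporting $\Lambda_I$, it equals
\[
\tfrac12\sum(J_j-1)(\xi_j^2-1)+\tfrac12\sum(J_j-1-\log J_j).
\]
Its variance is $\mu^2(1+o(1))$, and $E_0L_I^2=\prod(1-(J_j-1)^2)^{-1/2}\le e^{2\mu^2}$. For $-1\le u\le0$ we have $e^u-1-u\le u^2/2-|u|^3/8$. Together with Jensen's inequality, this bounds the mean by $\mu^2/2-\frac3{32}\mu^2\delta_l$.

In both experiments, $E_0\bar L_l^2\le(1+e^{2\mu^2}/k_l)^{d_l}\le e$. Under the joint law of parameter and data, therefore,
\[
E|\log\bar L_l|\le E\bar L_l+E\bar L_l^{-1}=E_0\bar L_l^2+1\le e+1 .
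\]
So the terms $\log\bar L_l$ contribute $o_P(1)$ to $\mathcal T$. By Lyapunov's theorem,
\begin{equation}\label{clt}
\mathcal T^{\mathcal G}-m\Rightarrow N(0,1),\qquad\mathcal T^{\mathcal S}-m\le\mathcal Z_n-\tfrac3{32}\mu s\quad\text{with }\mathcal Z_n\Rightarrow N(0,1).
\end{equation}

Suppose that, along a subsequence, kernels turn the data $z$ into data $Z$ with vanishing error. The first relation in (\ref{clt}) then holds for $\mathcal T^{\mathcal G}$ evaluated at $(v,Z)$. Given $(z,Z)$, the draw at level $l$ has density $L_l^{\mathcal S}/\bar L_l^{\mathcal S}$, while $L_l^{\mathcal G}/\bar L_l^{\mathcal G}$ has prior mean one for every $Z$. Consequently
\[
E\,\frac{L_l^{\mathcal G}/\bar L_l^{\mathcal G}}{L_l^{\mathcal S}/\bar L_l^{\mathcal S}}=1,\qquad\text{and so}\qquad E(\mathcal T^{\mathcal G}-\mathcal T^{\mathcal S})_+\le\sum\pi_l\to0 .
\]
This contradicts (\ref{clt}).
\end{proof}

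\subsection{Dense perturbations}

Now let $I$ run over all dyadic subintervals of $[0,\pi]$ with $n^{3/4}\le2^l\le n^{7/8}$. For fixed $\varkappa\in(0,1]$ and independent uniform signs $\varepsilon_I$, put
\[
v=\sum_I\varepsilon_I\delta_I\Lambda_I,\qquad\delta_I=\varkappa(2^l\log n)^{-1/2}.
\]

\begin{lemma}\label{L-dense}
If $\Sigma$ contains all these functions $e^v$, then $\Sn\not\approx\Gn$.
\end{lemma}

\begin{proof}
Put $s^2=\sum\delta_I^2\asymp\varkappa^2$ and $\mu_I^2=\mu_l^2=N_l\delta_I^2/3\le n4^{-l}$. Since $\|v\|_\infty\le Cn^{-3/8}$, we may replace $J_j$ by $(1-\bar v_j)^{-1}$ in $\Sn$, by (\ref{gaussKL}). In both experiments the likelihood ratio to $f=1$ is then $\exp(\varepsilon'X-A(\varepsilon))$. Under $P_0$, we have $X_I\sim N(0,\mu_I^2)$ in $\Gn$, while in $\Sn$
\[
X_I=\tfrac12\delta_I\sum_j(\bar\Lambda_I)_j(z_j^2-1).
\]
With $\Xi=\mathrm{Cov}_0(X)$, we have $A(\varepsilon)=\varepsilon'\Xi\varepsilon/2+O(n^{-1/8})$ for all $\varepsilon$ with entries in $[-2,2]$. Within one level the $X_I$ are independent, with variance at most $\mu_l^2$. By Bessel's inequality,
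\[
\|\Xi\|^2\le\sum_I\mu_I^2\sum_l\mu_l^2\le Cn^{1/4}n^{-1/2}\to0 .
\]

A quadratic polynomial $\Upsilon$ in independent signs satisfies $\|\Upsilon\|_{L_q}\le q\|\Upsilon\|_{L_2}$ for $q\ge2$ (Bonami, 1970). Hence $E|e^\Upsilon-1|\to0$ whenever $E\Upsilon^2\to0$. This has two consequences. First, the marginal law of the data has $\chi^2$-distance $E\exp(\varepsilon'\Xi\tilde\varepsilon+o(1))-1\to0$ from $P_0$, where $\tilde\varepsilon$ is an independent copy of $\varepsilon$. Second, reweighting the prior by $e^{A(\varepsilon)}$ changes it by $o(1)$ in total variation, and makes the posterior proportional to $e^{\varepsilon'X}$. Up to $o(1)$ in total variation, we may thus assume that the data have law $P_0$ and that, given the data, the $\varepsilon_I$ are independent with means $\tanh X_I$.

Consider the following decision problem. Independent variables $\zeta_I\sim N(1,1)$ are announced. The statistician chooses signs $e_I$, and wins if
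\[
\sum_I\delta_Ie_I(\varepsilon_I-\mu_I\zeta_I)>\vartheta .
\]
Given the data and $\zeta$, this sum has variance $s^2+o_P(1)$, whatever the $e_I$. Its largest possible mean is $\Theta=\sum\delta_I|\tanh X_I-\mu_I\zeta_I|$. By the Berry--Esseen theorem, the optimal probability of winning is $E\Phi((\Theta-\vartheta)/s)+o(1)$, where $\Phi$ is the standard normal distribution function.

Replacing $\tanh X_I$ by $X_I$ changes $\Theta$ by at most $C\sum\delta_I\mu_I^3=O(n^{-3/8})$ in mean. The contribution of level $l$ has standard deviation at most $C\mu_l$, and $\sum_l\mu_l\to0$. Therefore
\[
\Theta=\sum_I\delta_I\mu_I\,E_0\Psi(X_I/\mu_I)+o_P(1),\qquad\Psi(x)=E|x-\zeta_I| .
\]
Let $\vartheta$ be the value of this sum in $\Gn$. The optimal probability in $\Gn$ then tends to $1/2$.

In $\Sn$, the variable $X_I/\mu_I$ is a sum of $2N_l$ independent centered terms of size $O(N_l^{-1/2})$. Its variance is $1+O(N_l^{-2})$, and its third cumulant satisfies $k_3\asymp N_l^{-1/2}$. Replace the terms one at a time by normal ones, expanding $\Psi$ to fourth order. With $\xi\sim N(0,1)$, this gives
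\[
E_0\Psi(X_I/\mu_I)=E\Psi(\xi)+\tfrac16k_3\,(E\Psi'''(\xi)+o(1))+O(N_l^{-1}).
\]
Here $\Psi''$ is twice the $N(1,1)$ density. So $E\Psi'''(\xi)$ is twice the derivative at $0$ of the $N(1,2)$ density, which is positive. Thus $\Theta-\vartheta\ge c\sum\delta_I\mu_IN_l^{-1/2}+o_P(1)\geq cs^2+o_P(1)$. The optimal probability in $\Sn$ stays above $1/2$ by a fixed amount.
\end{proof}

\subsection{Completion of the proofs}

\begin{proof}[Proof of Theorem \ref{T3}]
Sufficiency is Theorems \ref{T1} and \ref{T2}.

Suppose (A) fails. Then there are arbitrarily small $t$ and $f\in\Sigma$ with $w_2(g,t)\ge c\sqrt t$. Put $n=\lfloor1/t\rfloor$. Subadditivity of the modulus gives $w_2(g,u)\ge cn^{-1/2}\min(1,nu)$ for all $u$. In Lemma \ref{L-lag}, take a single lag and a small $\varkappa$. Then $w_2(\log(1+h),u)\le C\varkappa n^{-1/2}\min(1,nu)$, so $1$ and $1+h$ belong to $\Sigma$. Hence $\En\not\approx\Sn$.

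Suppose (B) fails. A range $(m,m^2]$ is covered by boundedly many ranges of dyadic blocks of the form $n^{3/4}\le2^l\le n^{7/8}$, with $n$ a power of $2$ and $\log n\asymp\log m$. So there is $c_1>0$ such that, for infinitely many such $n$, some $f\in\Sigma$ has
\[
\sum_{n^{3/4}\le2^l\le n^{7/8}}2^l\rho_l^2\ge c_1/\log n .
\]
For a small $\varkappa>0$, choose $\eta_l^2\le\varkappa2^l\rho_l^2$ with $\sum\eta_l^2=\varkappa c_1/\log n$. Discard the levels with $\eta_l^2<(\log n)^{-3}$; this removes only $O((\log n)^{-2})$ from the sum. In Lemma \ref{L-sparse}, take $d_l=\lfloor\eta_l^2/\delta_l^2\rfloor$. Then $n^{1/9}\le d_l\le n^{1/4}$ and $\mu s\ge c$. The required intervals fit disjointly into $[0,\pi]$, because $\sum d_lk_l2^{-l}\le Cn^{-3/20}\log n$.

Since the tents have disjoint supports, (\ref{mod}) gives
\[
w_2(v,t)^2\le C\sum_l\eta_l^22^{-l}\min(1,4^lt^2)\le C\varkappa\,w_2(g,t)^2 .
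\]
Also $\|v\|_\infty\to0$. For small $\varkappa$ and large $n$, all the $e^v$ therefore lie in $\Sigma$. Let $\Sigma_0$ be the set of these densities, over all $n$ in the sequence. On $\Sigma_0$ we have $\Sn\not\approx\Gn$ by Lemma \ref{L-sparse}.

For each $n$, the functions $v$ are finitely many and Lipschitz, and the last display gives $[v]^2\le C/\log n$. So $\Sigma_0$ satisfies (A), and $\En\approx\Sn$ on $\Sigma_0$. It follows that $\En\not\approx\Gn$ as well.
\end{proof}

\begin{proof}[Proof of Corollary \ref{C1}]
By (\ref{mod}), for any even function $v$ with Fourier coefficients $\hat v_k$,
\[
\sum_{k\ge1}k(\log ek)^\beta\hat v_k^2\asymp\int_0^1w_2(v,t)^2(\log(e/t))^\beta t^{-2}\,dt .
\]
For $\|v\|_\infty\le\log M$ we have $w_2(e^v,t)\asymp w_2(v,t)$. Hence $\Sigma$ is solid, and $\sum k(\log ek)^\beta c_k^2\le C$ on $\Sigma$. This gives (A) for $\beta>0$ and (B) for $\beta>1$. For small $\varkappa$, the set $\Sigma$ contains $\exp\{\varkappa k^{-1/2}(\log ek)^{-\beta/2}\cos k\omega\}$ for every $k$. So (A) fails for $\beta=0$, and (B) fails for $\beta\le1$.
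\end{proof}

\begin{proof}[Proof of Theorem \ref{T4}, necessity]
The classes decrease in $\beta$, so we need only consider the critical values. Below, $\varkappa$ is small in terms of $M$ and $p$.

(i) In Lemma \ref{L-lag}, take a single lag if $p\ge2$, and all admissible lags if $p<2$. The Dirichlet kernel of order $n$ has $L_p$-norm $O(n^{1-1/p})$, so in both cases $\|h\|_p\le C\varkappa n^{-\sigma}$. By Bernstein's inequality, $w_p(\log(1+h),t)\le C\varkappa n^{-\sigma}\min(1,nt)\le C\varkappa t^\sigma$. Thus $1+h$ satisfies (\ref{nik}) with $\beta=0$.

(ii) Let $p=2$ and $\beta=1$. The class is solid. By (\ref{mod}) it contains the density with $c_k=\varkappa/(k\log ek)$, for which (B) fails. Theorem \ref{T3} applies.

Let $p\ne2$ and $\beta=1/2$. By (i), it suffices to show that $\Sn\not\approx\Gn$. If $p>2$, the functions of Lemma \ref{L-dense} satisfy
\[
w_\infty(v,t)\le C\varkappa(\log n)^{-1/2}\sum_{2^l\le n^{7/8}}2^{-l/2}\min(1,2^lt)\le C\varkappa\,t^{1/2}(\log(e/t))^{-1/2},
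\]
so they belong to the class. If $p<2$, apply Lemma \ref{L-sparse} with a single level and $d_l=1$, choosing $l$ so that $\delta_l\asymp\varkappa(\log n)^{-1/2}$. Then $N_l\asymp\varkappa^{-2}(\log n)^2$ and $\mu s\asymp\varkappa$. Moreover
\[
w_p(v,t)\le C\delta_l2^{-l/p}\min(1,2^lt)\le C\varkappa\,t^{1/p}(\log(e/t))^{-1/2},
\]
so these functions belong to the class too.
\end{proof}

\section{Appendix: auxiliary statements and analytic facts}

\subsection{Exponentials of increments}

\begin{lemma}\label{L-exp}
There is an absolute constant $c_*>0$ such that, for $|h|\le\pi$, the following hold.\\
\textup{(i)} If $[v]\le c_*$, then $\|e^{|\nabla_hv|}-1\|_2\le C[v]\,|h|^{1/2}$ with $C$ absolute.\\
\textup{(ii)} If $v=v^0+v^1$ with $\|\nabla_hv^0\|_\infty\le L|h|$ and $[v^1]\le\eta\le c_*$, then $\|e^{|\nabla_hv|}-1\|_2\le C\eta|h|^{1/2}+C_L|h|^{3/4}$.\\
\textup{(iii)} Under \textup{(A)}, for every $\eta>0$ there is $L$ such that each $g=\log f$, $f\in\Sigma$, splits as $g^0+g^1$ with $g^0$ Lipschitz with constant $L$ and $[g^1]\le\eta$.
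\end{lemma}

\begin{proof}
(i) Let $v_l$ be the part of the Fourier series of $v$ with $2^l\le|k|<2^{l+1}$. Using the shift $2^{-l}$, we get $\|v_l\|_2\le C[v]2^{-l/2}$. Hence $\|\nabla_hv_l\|_2\le C[v]2^{-l/2}\min(1,2^l|h|)$, and $\|\nabla_hv_l\|_\infty$ is at most $2^{(l+1)/2}$ times this. Interpolating and summing over $l$, for $q\ge2$,
\[
\|\nabla_hv\|_q\le C[v]\sum_{l\ge0}2^{-l/q}\min(1,2^l|h|)\le Cq\,[v]\,|h|^{1/q}.
\]
Therefore
\[
\|e^{|\nabla_hv|}-1\|_2\le\sum_{r\ge1}\|\nabla_hv\|_{2r}^r/r!\le|h|^{1/2}\sum_{r\ge1}(2eC[v])^r .
\]
(ii) Use $e^{|\nabla_hv|}-1\le e^{L|h|}(e^{|\nabla_hv^1|}-1)+e^{L|h|}-1$ and $e^{L|h|}\le1+C_L|h|$.

(iii) Let $g^0$ be the Fourier sum of $g$ of degree $m$. Its Lipschitz constant is at most $Cm^{3/2}$. By (\ref{mod}), $[g^1]^2\le C\sup_{m'\ge m}\sum_{m'<k\le2m'}kc_k^2$, which is uniformly small for large $m$.
\end{proof}

\subsection{Projections in weighted spaces}

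We use Theorem 10 of Hunt, Muckenhoupt and Wheeden (1973). Let $(u_k)_{k\in\mathbb Z}$ be a positive weight with $|I|^{-2}\sum_Iu_k\sum_Iu_k^{-1}\le\mathcal A$ for all finite intervals $I$. Then the discrete Hilbert transform, with kernel $1/(j-k)$ for $j\ne k$, is bounded on $\ell_2(u)$, and its norm is bounded in terms of $\mathcal A$ alone.

\begin{lemma}\label{L-A2}
For every projection $\Pi$ on an arc and every real vector $v$, the norm $|D_v^{-1}\Pi D_v|$ is bounded in terms of $\mathcal A(v)$ alone.
\end{lemma}

\begin{proof}
We must bound $F^*\Pi F$ on $\ell_2(e^{-v})$. Its diagonal is bounded by one. Summing a geometric series shows that its off-diagonal part is a difference of two conjugates, by diagonal unitary matrices, of the kernel
\[
\frac1{n(e^{2\pi i(k-j)/n}-1)}=\frac1{2\pi i}\sum_{l=-1}^1\frac1{k-j+ln}+O(1/n),\qquad j\ne k .
\]
The sum on the right is a discrete Hilbert transform applied to three periods of the vector. The periodic extension of $e^{-v}$ satisfies the condition above with constant $4\mathcal A(v)$, so this part is bounded. The remainder has squared Hilbert--Schmidt norm at most $Cn^{-2}\sum_{j,k}e^{v_k-v_j}\le C\mathcal A(v)$ on $\ell_2(e^{-v})$.
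\end{proof}

\subsection{A quantile transformation}

The following is a one-dimensional case of Caffarelli's (2000) contraction principle.

\begin{lemma}\label{L-quant}
Let $q\propto e^{-aP}$ with $P\in C^2$ and $0<1-\tau^2\le P''\le1$. The increasing map $\psi$ that carries $q$ to $N(0,1/a)$ satisfies $(1-\tau^2)^{1/2}\le\psi'\le1$.
\end{lemma}

\begin{proof}
Let $h(u)$ be the value of $q$ at its $u$-quantile, and let $h_*$ be the same function for $N(0,1/a)$. Both vanish at $0$ and $1$. We have $hh''=-aP''$ and $h_*h_*''=-a$, and $\psi'=h/h_*$ at corresponding points.

Suppose two such functions satisfy $h_1h_1''\le-1\le h_2h_2''$. At a negative minimum of $h_1-h_2$ we would have $(h_1-h_2)''\le1/h_2-1/h_1<0$, which is impossible. So $h_1\ge h_2$. Apply this to the pairs $(h_*/\sqrt a,\ h/\sqrt a)$ and $(h/\sqrt{a(1-\tau^2)},\ h_*/\sqrt a)$.
\end{proof}

\end{document}
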